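# Exact renormgroup symmetries of quasi-Chaplygin media: a classification at all orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when the boundary value problem of plane nonlinear geometrical optics has an exact renormgroup symmetry of finite order. The Lie–Bäcklund symmetries of all orders are found for nonlinearities with a rational logarithmic derivative, under a mild condition at one singular point. Necessary and sufficient conditions on the boundary data follow. Among such media that are Kerr-like at low intensity, a collimated beam with an intensity peak has an exact renormgroup symmetry if and only if the nonlinearity is $\varphi_0(1+\beta n)^{-3}$ and the inverse beam profile is holonomic. A Gaussian beam has none in any medium of the class.

## I. Introduction

This paper concerns the existence of exact renormgroup (RG) symmetries for the boundary value problem (BVP)

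$$
v_t+vv_x-a\varphi(n)n_x=0,\qquad n_t+vn_x+nv_x=0;\qquad v(0,x)=V(x),\quad n(0,x)=N(x). \tag{1}
$$

In optics, $n$ is the beam intensity, $v$ is the transverse derivative of the eikonal, and $\varphi$ is the derivative of the nonlinear refractive index. The same equations describe plane isentropic gas flow.

Kovalev, Pustovalov and Shirkov [1] gave a regular scheme for constructing RG-symmetries and demonstrated it on (1). For the Kerr medium $\varphi=1$ they obtained an exact second-order Lie–Bäcklund (L-B) RG-symmetry of the beam $N=\cosh^{-2}x$. For the Gaussian beam they obtained an approximate one, as a series in $a$. They singled out the cases in which such a series terminates.

Later work added examples. Recursion operators are known when $n/\varphi$ is a power of a linear function or an exponential [2]. Further Kerr profiles were treated in [3], and an exact second-order RG-symmetry for $\varphi=ne^{-bn}$ was found in [4]. The review [5] states that no finite order suffices for arbitrary data. We know of no proof of this, and of no criterion separating the data that have an exact RG-symmetry from those that do not.

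The symmetries of the equations themselves are known in part. Sheftel [6] treated a general pressure law up to order three. Higher symmetries of the polytropic gas and of the Euler–Darboux equation were studied in [7, 8]. Bluman and Kumei [9] classified the point symmetries of the wave equation with variable speed. The media called exceptional below correspond to speeds on their list.

Here we show that, in a large class of media, no further cases appear at any order. We then decide which boundary data have exact RG-symmetries. Two ideas are borrowed. Following the growth of a pole through a recursion is familiar from the bispectral problem [10], and the dimension count in Section V is a standard device for holonomic functions [11].

Section II states the results. Section III derives a local obstruction to symmetries, and Section IV uses it to calculate the admitted group. Section V restricts this group on the boundary data. Section VI treats particular beams and the termination of approximate symmetries.

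## II. Approach to classifying RG-symmetries

The scheme of [1] has four steps: choosing an RG-manifold, calculating its group, restricting the group on the solution, and using the resulting operators. We follow this order. All functions are analytic, and $a\ne0$ is fixed.

**2.1. The RG-manifold.** We work near a boundary point where $N>0$, $N'\neq0$, $\varphi(N)\neq0$, and the hodograph Jacobian $a\varphi N'^2+NV'^2$ is nonzero. With $\tau=nt$ and $\chi=x-vt$, system (1) becomes

$$
\tau_n=-\chi_v,\qquad \chi_n=-y^2\tau_v,\qquad y^2=-a\varphi(n)/n. \tag{2}
$$

Let $H$ be the inverse function of $N$. The solution $U=(\tau,\chi)^{\mathsf T}$ is determined by its values $(0,H(n))^{\mathsf T}$ on the noncharacteristic curve $\Gamma$: $v=V(H(n))$. We write $r$ for a primitive of $y$.

An *L-B symmetry* is a vector function $F$ of $v$, $n$, $U$ and finitely many $v$-derivatives of $U$ that maps solutions to solutions. Derivatives in $n$ are eliminated by (2). A *symmetry operator* is a linear symmetry $P=\sum_{j\le m}P_j(v,n)\partial_v^j$. We allow complex coefficients, which is harmless because (2) is real.

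**2.2. The admitted group.** Suppose that $\varphi'/\varphi$ is rational. Let $n_1$ be a point of the Riemann sphere, with local coordinate $\zeta=n-n_1$ or $\zeta=1/n$. We call $n_1$ *reflecting* in either of two cases:

- **(R1)** $y\,dn=\zeta^{s-1}e(\zeta)\,d\zeta$, where $e$ is holomorphic, $e(0)\neq0$, $s>0$, and $1/s$ is not an odd integer.
- **(R2)** The form $d\varphi/\varphi$ has a multiple pole at $n_1$.

Throughout, we assume:

**(A)** $\varphi'/\varphi$ is rational and there is a reflecting point.

If $\varphi$ is analytic and nonzero at $n=0$, that point satisfies (R1) with $s=1/2$. For rational $\varphi$, every zero or simple pole of $y^2dn^2$ is reflecting, and the orders of this differential sum to $-4$. Hence (A) holds for every rational $\varphi$ except $n/Q(n)^2$ with $\deg Q\le2$. Those cases reduce to the wave and Klein–Gordon equations, for which see [12].

Call the medium *exceptional* if, for some Möbius function $\nu(n)$, the primitive can be chosen as

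$$
r=C\nu^{s}\quad(s>0,\ 1/s\text{ not an odd integer})\qquad\text{or}\qquad r=Ce^{b\nu}. \tag{3}
$$

We normalize $\nu'=q^{-2}$, where $q$ is a polynomial of degree at most one. All other media satisfying (A) are called *rigid*.

**Theorem 1.** *Under (A), every L-B symmetry of (2) has the form $F=PU+\bar U$. Here $\bar U$ is a solution of (2), and $P$ is a symmetry operator with coefficients polynomial in $v$. In a rigid medium, $P=p(\partial_v)$ for a scalar polynomial $p$ with constant coefficients. In an exceptional medium there are also operators depending on $v$, which are described in Section 4.4.*

**2.3. Restriction on the solution.** Any $P$ can be made to vanish on the solution by choosing $\bar U=-PU$. This requires the solution to be known already. We therefore call a nonzero L-B symmetry an *exact RG-symmetry* if it vanishes on the solution and its free term $\bar U$ is polynomial in $v$. This includes all terminating series of [1], as shown in Section 6.3.

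A power of $\partial_v$ removes such a free term. So an exact RG-symmetry exists if and only if $PU=0$ for some symmetry operator $P\neq0$.

A function is *holonomic* in a variable if it satisfies a nonzero linear ordinary differential equation (ODE) with polynomial coefficients in that variable.

**Theorem 2.** *Assume (A).*

*(a) In a rigid medium, an exact RG-symmetry exists if and only if $U$ is an exponential polynomial in $v$. For $V=0$, this holds if and only if $p(\Lambda)H=0$ for some polynomial $p\ne0$, where $\Lambda=\partial_n(n/\varphi)\partial_n$.*

*(b) In an exceptional medium with $V=0$, an exact RG-symmetry exists if and only if $q\,dH/dr$ is holonomic in $r$.*

*(c) Let $r=C\nu^s$ with $s$ rational, and let $V$ be an algebraic function of $N$, for instance $V=0$. Then an exact RG-symmetry exists if and only if $H$ is holonomic in $n$.*

## III. Symmetry operators near a reflecting point

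**3.1.** Put $u_\pm=y^{1/2}\tau\mp y^{-1/2}\chi$ and $\ell=y'/(2y)$. The function $\ell$ is rational. In terms of Pauli matrices, (2) reads

$$u_n=(y\sigma_3\partial_v+\ell\sigma_1)u.$$

Write $P$ in the variables $u$ and replace $\partial_v$ by $k$. The determining equation is

$$
P_n=y\big(k[\sigma_3,P]+\sigma_3P_v\big)+\ell[\sigma_1,P]. \tag{4}
$$

If $P$ has order $m$, then (4) gives

$$
P_m=\operatorname{diag}\big(f(v+r),\,g(v-r)\big). \tag{5}
$$

When $P$ is an exponential polynomial in $v$, (4) is a linear system of ODEs in $n$. Thus $P$ continues analytically, together with $y$ and $r$, along every path that avoids the poles of $\ell$.

**3.2.** Set $h=\ell/y$. At a reflecting point, $r$ has a finite limit $r_1$, $n$ is a holomorphic function of $r$ in a sector with vertex $r_1$, and in this sector

$$
(r-r_1)h\to c,\qquad c\notin\mathbb Z. \tag{6}
$$

In case (R1), $r-r_1$ is $\zeta^s$ times a nonvanishing holomorphic function. This gives $c=\frac12-\frac1{2s}$ at a finite point and $c=\frac12+\frac1{2s}$ at infinity.

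In case (R2), we approach $n_1$ in a direction where $y$ decays exponentially. The function $z=-\ln y$ is asymptotic to a multiple of a negative power of $\zeta$. It therefore serves as a coordinate for large $|z|$ with $|\arg z|<\pi/4$, and $\psi=dn/dz$ is asymptotic to a multiple of a power of $z$. Hence

$$r-r_1=-e^{-z}\psi\,(1+o(1)),\qquad h=-e^{z}/(2\psi),$$

so $c=1/2$. Moreover, $-\ln(r-r_1)=z+O(\ln z)$ covers a half-strip univalently, which gives the required sector.

None of this changes if $y$ is multiplied by a nonzero constant.

**Lemma 1.** *Let $P$ be a symmetry operator that is an exponential polynomial in $v$. Continue it to a reflecting point along any path, with the final approach as above. Then $f(v+r_1)=g(v-r_1)$ in (5).*

*Proof.* Take $r_1=0$. Let $A,E=P^{11}\pm P^{22}$ and $S,D=P^{12}\pm P^{21}$. For the coefficients of $k^j$, equation (4) gives

$$
\begin{aligned}
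2D_{j-1}&=\partial_rS_j-\partial_vD_j,&\qquad 2S_{j-1}&=\partial_rD_j-\partial_vS_j+2hE_j,\\
\partial_rA_j&=\partial_vE_j,&\qquad \partial_rE_j&=\partial_vA_j-2hD_j .
\end{aligned}\tag{7}
$$

These are holomorphic functions of $r$ with values in a fixed finite-dimensional $\partial_v$-invariant space. By Cauchy's estimate, their asymptotics may be differentiated in a slightly smaller sector.

We show by induction on $i$ that $\hat X_i=\lim_{r\to0}r^iX_{m-i}$ exists for $X=A,E,S,D$. For $i=0$ we have $\hat S_0=\hat D_0=0$ and $\hat E_0=f(v)-g(v)$. For $i\ge1$, the first line of (7) gives

$$
2\hat D_i=-(i-1)\hat S_{i-1},\qquad 2\hat S_i=-(i-1)\hat D_{i-1}+2c\hat E_{i-1}.
$$

The second line is a constant-coefficient system with source $-2c\hat D_ir^{-i-1}+o(r^{-i-1})$. Variation of constants gives $\hat A_i=0$ and $\hat E_i=2c\hat D_i/i$. Consequently

$$
\hat S_1=c\hat E_0,\qquad \hat D_i=-\frac{i-1}{2}\hat S_{i-1},\qquad \hat S_{i+1}=\frac{4c^2-i^2}{2i}\hat D_i\quad(i\geq1).
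$$

Since $c\notin\mathbb Z$, each of $\hat S_1,\hat D_2,\hat S_3,\hat D_4,\dots$ is a nonzero multiple of $\hat E_0$. But $\hat S_{m+1}=\hat D_{m+1}=0$, because $P$ contains no negative powers of $k$. Thus $\hat E_0=0$. ∎

If $P$ does not depend on $v$, then $f$ and $g$ are constants, and they are equal by Lemma 1. Subtracting $f\partial_v^m$ and repeating, we obtain:

$$
\text{a symmetry operator independent of }v\text{ is a scalar polynomial }p(\partial_v). \tag{8}
$$

## IV. Lie–Bäcklund group of the RG-manifold

Fix a path to a reflecting point $n_1$, and normalize $r$ to vanish at its end. Let $K=\mathbb C(n,y)$.

We use two standard facts of differential Galois theory [13, Ch. 1]. Consider a linear system over a differential field with constants $\mathbb C$, and the Picard–Vessiot field generated by its solutions. The Galois group maps solutions to solutions, and an element fixed by the whole group lies in the base field.

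**4.1. Exponential dependence on $v$.**

**Lemma 2.** *There is no nonzero symmetry operator $e^{\lambda v}R(n,k)$ with $\lambda\ne0$.*

*Proof.* Put $M(k)=yk\sigma_3+\ell\sigma_1$. Equation (4) becomes

$$
R_n=M(k+\lambda)R-RM(k). \tag{9}
$$

Take a nonzero solution of least degree $m$ in $k$. By Lemma 1 we can scale it so that $R_m=\operatorname{diag}(e^{\lambda r},e^{-\lambda r})$. By the same lemma and minimality, every solution of degree at most $m$ is a constant multiple of $R$.

The coefficients of $R$ satisfy a linear system over $K$, together with the constraint $[\sigma_3,R_m]=0$. Each Galois automorphism therefore multiplies $R$ by a constant. This constant is $\pm1$, because $\det R_m=1$. Hence $\Phi=e^{2\lambda r}$ lies in $K$, and $\Phi'/\Phi=2\lambda y$.

Suppose $y$ were transcendental over $\mathbb C(n)$. Since $y'=2\ell y$, differentiation would not raise the degree of a polynomial in $y$. Then $\Phi'/\Phi$ would have degree at most zero in $y$, a contradiction.

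So $y$ and $\Phi$ are algebraic, and the nonconstant function $\Phi$ has a zero on its compact Riemann surface. There $y\,dn=d\Phi/(2\lambda\Phi)$ has a simple pole. As $y$ is algebraic and $\ell$ is rational, $y$ is locally a power of $\zeta$ times a nonvanishing holomorphic function. At the corresponding point of the sphere, $y$ is therefore single-valued, and

$$
y\,dn=(\kappa+O(\zeta))\frac{d\zeta}{\zeta},\qquad \ell\,dn=\big(\pm\tfrac12+O(\zeta)\big)\frac{d\zeta}{\zeta},\qquad\kappa\ne0 .
$$

At this point the system $\Psi_n=M(k)\Psi$ has a Fuchsian singularity with residue $\kappa k\sigma_3\pm\sigma_1/2$. Its local monodromy has trace

$$
\mu(k)=2\cos\big(2\pi\sqrt{\kappa^2k^2+1/4}\,\big).
$$

Continue $R$ to a neighbourhood of the point. By uniqueness, a circuit around it multiplies $R$ by a constant $\varepsilon\ne0$. For all but finitely many $k$, the matrix $R$ is invertible, and by (9) it maps solutions for $M(k)$ to solutions for $M(k+\lambda)$. Hence $\mu(k+\lambda)=\varepsilon\mu(k)$, and the zero set of $\mu$ is invariant under translation by $\lambda$.

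The zeros are given by $16\kappa^2k^2=(2j+1)^2-4$, $j\ge0$. Exactly two of them have nonreal $\kappa k$. But infinitely many translates of either one have nonreal $\kappa k$, a contradiction. ∎

**4.2. General form of a symmetry.**

**Lemma 3.** *The symmetry operators of order at most $m$ are polynomial in $v$ and form a finite-dimensional space. Every L-B symmetry has the form $PU+\bar U$.*

*Proof.* Collect the entries of $P_0,\dots,P_m$ in a vector $X$. Equation (4) is an evolution system in $n$ with coefficients independent of $v$, plus the constraint $[\sigma_3,P_m]=0$.

Differentiate the constraint repeatedly in $n$ and set $n=n_0$. This gives an infinite system $\mathcal C(\partial_v)X(v,n_0)=0$, where $\mathcal C$ is a polynomial matrix. A null vector of $\mathcal C(\lambda)$ would provide initial data for a solution $e^{\lambda v}R$ of the evolution system. That solution would satisfy the constraint to infinite order at $n_0$, and hence identically.

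By Lemma 2, $\mathcal C(\lambda)$ thus has full column rank for $\lambda\neq0$. The greatest common divisor of its maximal minors is then a power $\lambda^L$. Cramer's rule gives $\partial_v^LX(v,n_0)=0$, and uniqueness for the Cauchy problem gives $\partial_v^LX=0$. The coefficients of the polynomial $X$ solve a linear system of ODEs in $n$. This proves the first assertion.

Now let $F$ be an L-B symmetry of order $m$. Its linearization at any solution $U$ is a symmetry operator. It therefore equals $\sum c_i[U]P^{(i)}$, where the $P^{(i)}$ form a fixed basis and the $c_i[U]$ are constants.

The $P^{(i)}$ are linearly independent, so the $c_i$ can be recovered locally from finitely many derivatives of the coefficients of the linearization. Thus each $c_i$ is a function of $v$, $n$ and finitely many $\partial_v^jU$, and it is constant along every solution.

The values of the $\partial_v^jU$ at a point are arbitrary. Vanishing of the total $v$-derivative therefore shows that $c_i$ depends on $n$ alone. Vanishing of the total $n$-derivative then shows that it is constant. So $F$ is affine, and its free term solves (2). ∎

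**4.3. Polynomial dependence on $v$.**

**Lemma 4.** *If some symmetry operator depends on $v$, the medium is exceptional.*

*Proof.* Differentiate the operator in $v$ until it has degree one, and use (8). We obtain a symmetry operator $P=vp(k)+R(n,k)$, with $p$ monic of some degree $m$. By Lemma 1, we may subtract a scalar polynomial in $k$ so that

$$
\deg R\le m,\qquad P_m=v+r\sigma_3. \tag{10}
$$

By (4), the matrices $X_j=y^{-j}R_j$ satisfy

$$
X_j'=-2j\ell X_j+[\sigma_3,X_{j-1}]+\ell[\sigma_1,X_j]+p_j\,y^{1-j}\sigma_3 .
$$

Together with $(y^{1-j})'=2(1-j)\ell y^{1-j}$, this is a linear system over $\mathbb C(n)$. Its Picard–Vessiot field contains $y$, $r$ and the entries of $R$.

A Galois automorphism $\gamma$ sends $y$ to $\varepsilon y$ for some constant $\varepsilon\ne0$. Then $vp(k)+\gamma R$ solves (4) with $\varepsilon y$ in place of $y$, and its leading coefficient is $v+(\gamma r)\sigma_3$. By Lemma 1, $\gamma r$ vanishes at $n_1$. Since $(\gamma r)'=\varepsilon y$, we get $\gamma r=\varepsilon r$. Therefore $r/y$ is rational, and so is the form $\omega=dr/r$.

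Suppose that $\omega$ has a zero of order $j\ge1$ somewhere on the sphere. Every branch of $r$ is holomorphic and nonzero there. The form $y\,dn=r\omega$ has a zero of order $j$, so the point satisfies (R1) with $s=j+1$. Lemma 1 applied to (10) forces $r=0$ at that point, a contradiction.

Thus $\omega$ has no zeros, and its poles have total order two. If $n_1$ satisfies (R1), it is a simple pole with residue $s$. There is then one other simple pole, and $r=C\nu^s$. If $n_1$ satisfies (R2), it is a double pole, and $r=Ce^{b\nu}$. ∎

**4.4. Exceptional media.** Let the *model system* be (2) with $n$ replaced by $\nu$ and $y$ replaced by $\tilde y=dr/d\nu=q^2y$. Put $\beta=q'$ and

$$
T=\begin{pmatrix}q^{-1}\partial_v&0\\ \beta&q\,\partial_v\end{pmatrix},\qquad
\hat T=\begin{pmatrix}q\,\partial_v&0\\ -\beta&q^{-1}\partial_v\end{pmatrix},\qquad T\hat T=\hat TT=\partial_v^2 .
$$

For $(\tilde\tau,\tilde\chi)^{\mathsf T}=TU$, using $\partial_\nu=q^2\partial_n$, we find

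$$
\tilde\tau_\nu=-q\chi_{vv}-\beta\tau_v=-\tilde\chi_v,\qquad \tilde\chi_\nu=q^3\chi_{vn}=-\tilde y^2\tilde\tau_v .
$$

So $T$ maps solutions of (2) to solutions of the model. The same calculation for the inverse Möbius map shows that $\hat T$ maps them back.

Each model operator $\tilde P$ therefore gives a symmetry operator $\hat T\tilde PT$ of (2). Conversely, for every symmetry operator $P$ of (2), the operator $\partial_v^2P\partial_v^2$ has this form, with $\tilde P=TP\hat T$.

The model satisfies (A). In its variables $u$ it reads

$$
u_r=\Big(\sigma_3\partial_v+\frac cr\sigma_1\Big)u, \tag{11}
$$

where $c=\frac12-\frac1{2s}$ in the power case and $c=\frac12$ in the exponential case. Put $\xi=v+r$ and $\eta=v-r$. Substitution in (7) shows that, for every polynomial $f$ of degree at most two,

$$
J_f=\operatorname{diag}\big(f(\xi),f(\eta)\big)\partial_v+\tfrac12\operatorname{diag}\big(f'(\xi),f'(\eta)\big)+cf'(v)\sigma_1
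$$

is a symmetry operator of (11). These are the recursion operators of [1, 2] in different variables. The next lemma is of a known type [7, 8], and we include a proof.

**Lemma 5.** *The symmetry operators of (11) of order at most $m$ are spanned by products of at most $m$ operators $J_f$. They form a space of dimension $(m+1)^2$.*

*Proof.* By Lemmas 1 and 3, an operator of order $m$ has leading coefficient $\operatorname{diag}(g(\xi),g(\eta))$, with $g$ a polynomial. Commutation with $J_{\xi^2}$ does not raise the order, and it replaces $g$ by $\xi^2g'-2m\xi g$. If $\deg g>2m$, iteration produces unbounded degrees, contradicting Lemma 3.

So $\deg g\le2m$. The polynomials of degree at most $2m$ are exactly the linear combinations of products of $m$ polynomials of degree at most two. Induction on $m$ gives both claims. ∎

The operator $\hat TJ_\xi T$ depends on $v$. Together with (8) and Lemmas 3 and 4, this proves Theorem 1.

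## V. RG as a restriction of the Lie–Bäcklund group

**5.1. Rigid media.** By Theorem 1, the invariance condition is $p(\partial_v)U=0$. It says exactly that $U$ is an exponential polynomial in $v$.

Let $V=0$. Multiplying by $p(-\partial_v)$, we may assume that the operator is a polynomial in $\mathcal L=-a\partial_v^2$. By (2),

$$\mathcal L\chi=\Lambda\chi,\qquad \mathcal L\tau=(n/\varphi)\tau_{nn}.$$

So $p(\mathcal L)U$ is the solution with data $(0,p(\Lambda)H)$ at $v=0$, and it vanishes if and only if $p(\Lambda)H=0$. This proves Theorem 2(a).

**5.2. The model system.**

**Lemma 6.** *Let $v=\mathcal V(r)$ be an algebraic curve with $\mathcal V'^2\ne1$. A solution $u$ of (11) is annihilated by a nonzero symmetry operator if and only if its values on the curve are holonomic in $r$.*

*Proof.* Along the curve,

$$\frac{du}{dr}=(\mathcal V'+\sigma_3)u_v+\frac cr\sigma_1u .$$

By Lemma 5, every symmetry operator therefore acts on the data as a matrix ODE operator. Its coefficients lie in the finite extension $\mathbb E=\mathbb C(r,\mathcal V)$ of $\mathbb C(r)$.

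If $P\ne0$ has order $m$, the leading coefficient of this ODE operator is

$$
\operatorname{diag}\big(g(\mathcal V+r),\,g(\mathcal V-r)\big)\,(\mathcal V'+\sigma_3)^{-m}.
$$

It is invertible over $\mathbb E$, because $\mathcal V\pm r$ are nonconstant. Hence $Pu=0$ implies that all derivatives of the data span a finite-dimensional space over $\mathbb E$, and so over $\mathbb C(r)$. The data are thus holonomic.

Conversely, let the data be holonomic and nonzero. Let $\mathcal M$ be the $\mathbb E$-span of their components and all their derivatives. Choose a $\mathbb C(r)$-basis of $\mathcal M^2$, with $\rho$ elements, whose first vector is the data of $u$. In these coordinates, each of $J_1,J_\xi,J_{\xi^2}$ acts by

$$z\mapsto\Delta^{-1}(B_1z'+B_0z).$$

Here $\Delta$ is a common polynomial denominator and $B_0,B_1$ are polynomial matrices. Let $d\ge1$ bound all their degrees.

By induction, a product of at most $m$ generators sends the data of $u$ to $\Delta^{-2m}\pi$, where $\pi$ is a polynomial vector of degree at most $2dm$. Such vectors form a complex space of dimension $\rho(2dm+1)$. For $m=2\rho d$ this is less than $(m+1)^2$. By Lemma 5, some $P\ne0$ of order at most $m$ gives $Pu$ zero data. Hence $Pu=0$. ∎

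**5.3. Exceptional media.** The solution $U$ has an exact RG-symmetry if and only if $TU$ has one in the model.

Indeed, if $\tilde PTU=0$, take $P=\hat T\tilde PT$. Conversely, let $PU=0$, where $P$ has degree less than $L$ in $v$. The Leibniz rule gives $\partial_v^{L+1}P=P^\sharp\partial_v^2$ for a nonzero symmetry operator $P^\sharp$. Then

$$(TP^\sharp\hat T)\,TU=TP^\sharp\partial_v^2U=0.$$

Both new operators are nonzero, because $T$ and $\hat T$ have invertible leading coefficients.

For $V=0$, the data of $TU$ are

$$\tilde\chi=0,\qquad \tilde\tau=-\frac{H'}{qy^2}=-\frac{q}{\tilde y}\frac{dH}{dr}.$$

Since $\tilde y$ is a constant times a power of $r$, Lemma 6 gives Theorem 2(b).

In case (c), $r$ and $n$ are algebraic functions of each other, and $\Gamma$ is an algebraic curve. Solving (2) for $U_v$ on $\Gamma$ shows that the data of $TU$ equal $H'$ times a nonzero vector of algebraic functions. Holonomicity is preserved by algebraic substitutions and by multiplication by algebraic functions. Also, $H'$ is holonomic if and only if $H$ is. Lemma 6 now gives Theorem 2(c). ∎

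The operator in Lemma 6 is found from the boundary data by linear algebra, without knowing the solution. The last step of the scheme then reduces the BVP to ODEs. For fixed generic $n$, the condition $PU=0$ is a linear system in $v$ with invertible leading coefficient, and its initial values follow by differentiating the data.

## VI. RG for particular media and beams

**6.1. Media that are Kerr-like at low intensity.**

**Corollary 1.** *Let $\varphi'/\varphi$ be rational, and let $\varphi$ be analytic on $[0,N_0]$ and nonzero at both ends. Let $V=0$, and let the analytic profile $N$ rise with $N'\ne0$ to a peak $N(x_0)=N_0$, $N'(x_0)=0$. Then an exact RG-symmetry exists if and only if*

$$
\varphi=\varphi_0(1+\beta n)^{-3}\qquad\text{and}\qquad H\ \text{is holonomic.}
$$

*Proof.* The point $n=0$ is reflecting, with $s=1/2$. By the proof of Lemma 4, the medium is exceptional precisely when $r=C\,(n/(1+\beta n))^{1/2}$. This is the stated family, and Theorem 2(c) applies to it.

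In a rigid medium, an exact RG-symmetry would give $p(\Lambda)H=0$. This ODE is regular at $N_0$, so $H$ would extend analytically through $N_0$. Differentiating $H(N(x))=x$ at $x_0$ would give $0=1$. ∎

For $\beta\neq0$, the following standard media are therefore rigid:

- cubic–quintic, $\varphi=1-\beta n$;
- saturable, $\varphi=(1+\beta n)^{-2}$;
- relativistic, $\varphi=(1+\beta n)^{-3/2}$;
- ponderomotive, $\varphi=e^{-\beta n}$.

The medium of [4] is exceptional, with $r=Ce^{-bn/2}$. The inverse profile found there is algebraic in $r$, in agreement with Theorem 2(b).

**6.2. Explicit RG-operators in a Kerr medium.** Let $\varphi=1$ and $V=0$. Put

$$\theta=n\frac{d}{dn},\qquad \Theta=n\partial_n+\frac v2\partial_v,\qquad \mathcal D=\operatorname{diag}(\Theta-\tfrac12,\ \Theta).$$

The dilation $\mathcal D$ and the operator $\mathcal L$ are symmetries of (2) that preserve the condition $\tau|_{v=0}=0$. They act on $H$ as $\theta$ and $\Lambda=(\theta+1)^2n^{-1}$, respectively. Note that

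$$\Lambda^j=(\theta+1)^2\cdots(\theta+j)^2\,n^{-j}.$$

Any ODE for a holonomic $H$ can be written as $\sum_{j=0}^dn^{-j}e_j(\theta)H=0$, with polynomials $e_j$. Then

$$
P=\sum_{j=0}^d\Big[\prod_{i=j+1}^d(\mathcal D+i)^2\Big]\mathcal L^j\,e_j(\mathcal D) \tag{12}
$$

acts on $H$ as the nonzero operator $\prod_{i=1}^d(\theta+i)^2\sum_jn^{-j}e_j(\theta)$. So $P\ne0$ and $PU=0$.

For the Lorentzian beam $N=1/(1+x^2)$ we have $[n^{-1}(2\theta+1)-2\theta]H=0$. Formula (12) gives the third-order RG-operator

$$
P=\mathcal L(2\mathcal D+1)-2(\mathcal D+1)^2\mathcal D .
$$

The same formula covers $N=(1+x^2)^{-\alpha}$ and $N=\cosh^{-\alpha}x$ for every rational $\alpha>0$, because $H'$ is algebraic for these profiles. The order in (12) need not be minimal. For $N=\cosh^{-2}x$ we have $(\Lambda-\theta^2-\theta/2)H=0$, which recovers the second-order operator $\mathcal L-\mathcal D^2-\mathcal D/2$ of [1].

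**6.3. Gaussian beams and terminating series.**

**Corollary 2.** *Under (A), no collimated beam $N=N_0\exp(-x^{2m})$, $m=1,2,\dots$, has an exact RG-symmetry.*

*Proof.* By Theorem 2(a) or (b), $H$ would satisfy a nonzero linear ODE over $K=\mathbb C(n,y)$. In case (b) this uses the fact that $r/y$ is rational.

Put $z=\ln(N_0/n)$, so that $H=z^{1/(2m)}$. Then $H^{(j)}/H$ is a polynomial in $1/z$ of degree exactly $j$ over $\mathbb C(n)$. The ODE would therefore make $z$ algebraic over $K$.

This is impossible if $y$ is algebraic. If $y$ is transcendental, the normalized trace of $z$ would be an element of $K$ with derivative $-1/n$. Expand it as a Laurent series in $y$ over $\mathbb C(n)$. Differentiation preserves each power of $y$, so the coefficient of $y^0$ would be a rational function with derivative $-1/n$. No such function exists. ∎

In [1], approximate RG-symmetries are built as series $F=\sum a^iF_i$ in the variables $w=v/a$ and $n$. The $F_i$ may be nonlinear and contain arbitrary functions.

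Suppose a nonzero series of this kind terminates. It is then an exact symmetry for every $a\neq0$, and is affine by Theorem 1. Its free term is a finite sum $\sum a^i(\tau_i,\chi_i)$ satisfying

$$
\partial_w\chi_i=-\partial_n\tau_{i-1},\qquad \partial_w\tau_i=(n/\varphi)\,\partial_n\chi_i,\qquad \tau_{-1}=0 .
$$

By induction on $i$, the free term is polynomial in $w$. A terminating series that vanishes on the solution is thus an exact RG-symmetry in the sense of Section 2.3. By Corollary 2, no choice of the arbitrary functions makes the series for a Gaussian beam terminate.

## VII. Conclusion

For media satisfying (A), the scheme of [1] can be carried out on the hodograph system at all orders:

1. The admitted group consists of polynomials in $\partial_v$ and additions of solutions, except for the media (3).
2. For every collimated beam, the existence of an exact RG-symmetry is equivalent to an explicit ODE condition on its inverse profile. For exceptional media with rational exponent, the criterion extends to algebraic wave fronts.
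3. When the condition holds, the RG-operator is obtained from the boundary data alone and reduces the BVP to ODEs.

The results concern local symmetries of (2) at fixed $a$. They do not cover transformations of $a$, symmetries of manifolds enlarged by differential constraints, or cylindrical beams.

Some restriction on $\varphi$ is necessary. For $a=-1$ and $\varphi=n/(1-e^{-n})$, one has $h=-1/(2\sinh r)$, and

$$e^v\big[e^{r\sigma_3}(\partial_v+\tfrac12)-\tfrac12\sigma_1\big]$$

satisfies (7). Point symmetries of this exponential kind occur in [9]. The classification at all orders for general transcendental nonlinearities is not settled here.
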